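\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\lev}{\mathrm{lev}}

\begin{document}
\title{Affine stratifications of algebraic spaces at non-schematic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathur and Schr\"oer asked how many affine strata are needed to reach a given point of a separated algebraic space, and whether two are always enough. We show that two are not enough, and that the best general bound is the codimension of the point. This bound is attained on smooth proper algebraic spaces, in every codimension and every characteristic. For closed points of spaces of dimension $n\ge2$, the best bound is $n-1$ over $\overline{\F}_p$ and $n$ over $\C$. The difference comes from zero-cycles on products of elliptic curves.
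\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic fact about noetherian algebraic spaces is that they contain dense open subschemes (\cite{Knutson}, \cite[Tag 06NH]{Stacks}). Applied repeatedly, it cuts any such space into finitely many affine schemes. These stratifications replace affine open coverings, which need not exist even for smooth proper spaces, as a quotient of Hironaka's threefold shows (\cite{Hironaka,Knutson}). Affine stratifications are useful for schemes too. For example, they bound the cohomological dimension and the dimension of complete subvarieties, see \cite{RothVakil}.

Let $X$ be a separated noetherian algebraic space. An \emph{affine chain of length $r$} in $X$ is a sequence of open subspaces
\[
\emptyset=U_0\subset U_1\subset\cdots\subset U_r\subset X
\]
such that each $U_i\setminus U_{i-1}$, with its reduced structure, is an affine scheme. For a point $x$ of $X$, we write
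\[
\lev(X,x)
\]
for the least $r$ such that $x\in U_r$ for some affine chain, and call it the \emph{level} of $x$. The points of level $1$ are the schematic points. The following bounds come from the argument given by Mathur and Schr\"oer at the end of \cite[\S3]{MathurSchroeer}, which we recall in \S\ref{subsection upper bounds}.

\begin{theorem}\label{known bounds}
Let $x$ be a point of a separated noetherian algebraic space $X$.
\begin{enumerate}
\item If $x$ has codimension $c\ge1$, then $\lev(X,x)\le c$.
\item If $X$ is of finite type over $\overline{\F}_p$ and has dimension $n\ge2$, then $\lev(X,x)\le n-1$.
\end{enumerate}
\end{theorem}

Chains of length $2$ play a central role in \cite{MathurSchroeer}. A space exhausted by such a chain is glued from two affine schemes in a flat Mayer--Vietoris square. Mathur and Schr\"oer deduce that it has the resolution property, and this is a main step in their proof that reduced, separated, excellent schemes have the resolution property away from codimension $3$. To treat non-schematic points $x$ in the same way, they pose the following question (\cite[end of \S3]{MathurSchroeer}).
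\begin{enumerate}
\item[(Q1)] Is there always a dense affine open $U\subset X$ such that $x$ has an affine open neighborhood in $X\setminus U$?
\item[(Q2)] More precisely, how many strata are needed to reach $x$?
\end{enumerate}
A positive answer to (Q1) would give $\lev(X,x)\le2$. They obtain such an answer for points of codimension $2$ and for threefolds over $\overline{\F}_p$. As far as we know, no point of level greater than $2$ has been found before.

Our first result gives a negative answer to (Q1), and shows that both bounds of Theorem \ref{known bounds} are optimal. From now on $k$ is an algebraically closed field of any characteristic.

\begin{theorem}[See Theorem \ref{smooth theorem}]\label{main theorem-1}
For every $n\ge3$ there are a smooth proper algebraic space $X$ of dimension $n$ over $k$ and a curve $C\cong\PP^1$ in $X$, such that every open subspace of $X$ meeting $C$ contains a copy of $(\PP^1)^{n-2}$. Every point of $C$ has level at least $n-1$. The level of the generic point of $C$ is equal to its codimension $n-1$.
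\end{theorem}

For a closed point of an $n$-dimensional space, Theorem \ref{known bounds} (1) also allows the level $n$. By part (2), an example with this level must depend on the ground field. Our second result produces such examples from zero-cycles. For elliptic curves $A_1,\dots,A_m$ over $k$ and a point $a=(a_1,\dots,a_m)$ of their product, put
\begin{equation}\label{definition of xi}
\xi(a):=([a_1]-[0])\times\cdots\times([a_m]-[0])\in\CH_0(A_1\times\cdots\times A_m).
\end{equation}

\begin{theorem}[See Theorem \ref{normal theorem} and Lemma \ref{generic cycle}]\label{main theorem-2}
Let $n\ge2$. Suppose that there are elliptic curves $A_1,\dots,A_{n-1}$ over $k$ and a point $a$ such that $\xi(a)$ is not torsion. Then there are a normal proper algebraic space $X$ of dimension $n$ over $k$ and a closed point $x\in X$, such that every open neighborhood of $x$ contains a projective variety of dimension $n-1$. In particular
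\[
\lev(X,x)=n.
\]
The hypothesis holds whenever $k$ has transcendence degree at least $n-1$ over its prime field.
\end{theorem}

Thus (Q1) fails for fourfolds over $\overline{\F}_p$ and for threefolds over $\C$. Neither assumption in the positive result for threefolds over $\overline{\F}_p$ can be removed. For $n\ge2$, let $L_k(n)$ be the largest level of a closed point on a separated algebraic space of finite type and dimension $n$ over $k$. The three theorems give $n-1\le L_k(n)\le n$ for all $k$, and
\[
L_k(n)=
\begin{cases}
n-1,&\text{if }k=\overline{\F}_p,\\
n,&\text{if $k$ has transcendence degree at least }n-1.
\end{cases}
\]
We do not determine in general which of the two values occurs for the remaining fields, nor whether the level $n$ occurs on smooth spaces. The first of these problems is tied to open conjectures on zero-cycles. Indeed, the equality $L_{\overline{\Q}}(3)=2$ would imply Beilinson's conjecture on the Albanese kernel for all products of two elliptic curves over $\overline{\Q}$, see Corollary \ref{Beilinson corollary}.

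Both theorems come from one construction. We take a constant family over a curve, and collapse a dense open part of the fiber in different ways over several points. A closed subset which avoids the collapsed loci must satisfy one condition over each of these points. Since its fibers all have the same class, we can make the conditions incompatible. Finally, a finite group identifies the collapsed loci with one another. In the lowest dimensions the mechanism is classical. The case $n=3$ of Theorem \ref{main theorem-1} is an example of the type found by Nagata and Hironaka (\cite{Nagata,Hironaka}). The case $n=2$ of Theorem \ref{main theorem-2} is a variant of Schr\"oer's non-projective normal surfaces (\cite{Schroeer}). In those examples the obstruction concerns divisors. Here it concerns surfaces and curves, whatever the dimension of the ambient space.

\subsection*{Outline}
In \S\ref{section review} we recall the proof of Theorem \ref{known bounds}, and explain how projective subvarieties bound the level from below. In \S\ref{section modifications} we set up the construction common to both examples. In \S\ref{section smooth} we apply it to a product of projective lines and compare degrees of curves, which proves Theorem \ref{main theorem-1}. In \S\ref{section normal} we apply it to a product of elliptic curves and compare classes of zero-cycles, which proves Theorem \ref{main theorem-2}. The appendix contains two known facts about the cycles $\xi(a)$.

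\subsection*{Notations}
All algebraic spaces are separated and noetherian. Locally closed subsets carry their reduced structure. The codimension of a point is the dimension of its strictly henselian local ring. A variety is an integral separated scheme of finite type over $k$.

For a vector bundle $\Fcal$, we write $\PP(\Fcal)$ for the bundle of lines in $\Fcal$. For an abelian group $M$, we write $M_{\Q}=M\otimes_{\Z}\Q$.

\section{Review of affine stratifications}\label{section review}

The material of this section is known, see \cite[\S3]{MathurSchroeer} and \cite{RothVakil}. We include the short proofs.

\subsection{Upper bounds for the level}\label{subsection upper bounds}

Every algebraic space $X$ has a dense affine open subscheme. Indeed, it has a dense open subscheme, and there we can take a union of pairwise disjoint affine neighborhoods of the generic points. By noetherian induction, every affine chain extends to one which exhausts $X$. Hence $\lev(X,x)$ is finite, and it is the integer that (Q2) asks for.

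Let $U\subset X$ be an affine open and let $x\in X\setminus U$. If $(U_i')$ is an affine chain in $X\setminus U$, then $\emptyset\subset U\subset U\cup U_1'\subset U\cup U_2'\subset\cdots$ is an affine chain in $X$. Therefore
\begin{equation}\label{inductive inequality}
\lev(X,x)\le1+\lev(X\setminus U,x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{known bounds}]
(1) Points of codimension at most $1$ are schematic by \cite[Tag 0ADD]{Stacks}, so they have level $1$. Let $c\ge2$ and choose a dense affine open $U$. If $x\in U$, then $x$ has level $1$. Otherwise $x$ has codimension at most $c-1$ in $X\setminus U$, and we conclude by \eqref{inductive inequality} and induction on $c$.

(2) A separated algebraic space of finite type and dimension at most $2$ over $\overline{\F}_p$ is a scheme. This is a consequence of Artin's results on surfaces (\cite{Artin}), see \cite[end of \S3]{MathurSchroeer}. For $n\ge3$, the complement of a dense affine open has dimension at most $n-1$, and we conclude by \eqref{inductive inequality} and induction on $n$.
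\end{proof}

\subsection{Lower bounds for the level}

\begin{lemma}\label{projective subvarieties}
Let $U_0\subset\cdots\subset U_r$ be an affine chain in an algebraic space of finite type over $k$. Let $Z\subset U_r$ be a closed subspace which is a projective variety. Then $\dim Z\le r-1$.
\end{lemma}
\begin{proof}
We use induction on $r$. Since $Z$ is non-empty we have $r\ge1$, so we may assume $\dim Z\ge1$. The open subscheme $Z\cap U_1$ of $Z$ is affine, hence different from $Z$. Either it is empty, or its complement has pure codimension $1$ in $Z$ by \cite[Corollaire 21.12.7]{EGA}. In both cases $Z\setminus U_1$ contains a projective variety $Z'$ with $\dim Z'\ge\dim Z-1$. The subspaces $U_i\setminus U_1$ for $1\le i\le r$ form an affine chain of length $r-1$ which exhausts $U_r\setminus U_1$. By induction $\dim Z'\le r-2$, and the lemma follows.
\end{proof}

\begin{corollary}\label{lower bound}
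Let $x$ be a point of an algebraic space $X$ of finite type over $k$. If every open neighborhood of $x$ contains a projective variety of dimension $d$, then $\lev(X,x)\ge d+1$.
\end{corollary}

\section{Modifications of constant families}\label{section modifications}

Throughout this section we fix the following data over $k$:
\begin{enumerate}
\item a smooth projective variety $E$ and a smooth projective connected curve $T$;
\item a finite group $G$ acting on both $E$ and $T$;
\item a point $s\in T(k)$ with trivial stabilizer in $G$.
\end{enumerate}
We put $T^\circ=T\setminus Gs$. We choose an affine open neighborhood $S$ of $s$ in $T^\circ\cup\{s\}$, small enough that there is a function $t\in\Ocal(S)$ with divisor $[s]$. We put $S^\circ=S\setminus\{s\}$.

\subsection{Local modifications and their gluing}\label{subsection gluing}

\begin{definition}\label{local modification}
A \emph{local modification} of $E$ at $s$ consists of:
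\begin{enumerate}
\item a flat projective $S$-scheme $Y_S$, with an identification of $Y_S\times_SS^\circ$ with $E\times S^\circ$ over $S^\circ$;
\item a dense open subset $V\subset E$;
\item an $S$-morphism $\varphi\colon V\times S\to Y_S$ whose restriction over $S^\circ$ is the inclusion of $V\times S^\circ$ in $E\times S^\circ$.
\end{enumerate}
Its \emph{collapsing map} is the morphism $\kappa\colon V\to Y_S$ given by $\kappa(z)=\varphi(z,s)$.
\end{definition}

A local modification gives rise to a scheme over $T$ as follows. We glue $Y_S$ and $E\times T^\circ$ along $E\times S^\circ$, and obtain a scheme $Y'$ over $T^\circ\cup\{s\}$. For $g\in G$, we regard a copy of $Y'$ as a scheme over $T^\circ\cup\{gs\}$ by means of $g$. We identify its restriction over $T^\circ$ with $E\times T^\circ$ by the diagonal action of $g$. Gluing all these copies along $E\times T^\circ$, we get a morphism
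\[
Y\longrightarrow T.
\]
It is flat and proper, because both properties are local on $T$. Its generic fiber is integral, so $Y$ is a proper variety of dimension $\dim E+1$. The diagonal action of $G$ on $E\times T^\circ$ extends to $Y$ by permuting the copies of $Y'$. For $g\in G$ we have a collapsing map over $gs$,
\[
\kappa_g\colon gV\longrightarrow Y,\qquad z\longmapsto g\,\kappa(g^{-1}z).
\]

The geometric quotient of a separated scheme of finite type over $k$ by a finite group exists as a separated algebraic space of finite type. This is a theorem of Deligne, see \cite[\S5]{Rydh}. We write
\[
\pi\colon Y\longrightarrow X:=Y/G.
\]
The morphism $\pi$ is finite and surjective, and its fibers are the $G$-orbits. The space $X$ is proper, and it is normal if $Y$ is normal.

Over the open subset of $T$ on which $G$ acts freely, $\pi$ is a $G$-torsor. If $u\in T(k)$ lies in this subset, then $\pi$ identifies the fiber $Y_u$ with a fiber of $X\to T/G$. In particular $Y_u\to X$ is a closed immersion.

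\subsection{Horizontal closed subsets}

The only property of the collapsing maps that we need is the following one. For a closed subscheme $\Gamma\subset E\times T$ and $u\in T(k)$, we regard the scheme-theoretic fiber $\Gamma_u$ as a closed subscheme of $E$.

\begin{lemma}\label{horizontal lemma}
Let $W\subset Y$ be a closed subset and let $e\ge0$. Suppose that the generic fiber of $W\to T$ is non-empty of dimension at least $e$. Then there is a closed subvariety $\Gamma\subset E\times T$ such that:
\begin{enumerate}
\item $\Gamma\to T$ is flat and surjective, with fibers of pure dimension $e$;
\item $\kappa_g(\Gamma_{gs}\cap gV)\subset W$ for every $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The generic fiber of $W$ is closed in $E_{k(T)}$. Choose an integral closed subscheme of dimension $e$ in it, and let $\Gamma$ be its closure in $E\times T$.

(1) The variety $\Gamma$ is proper, has dimension $e+1$, and dominates the smooth curve $T$. This gives the assertion.

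(2) We may assume that $\Gamma_{gs}$ meets $gV$. Let $\varphi_g\colon gV\times gS\to Y$ be the transport of $\varphi$ by $g$. It restricts to $\kappa_g$ over $gs$, and to the inclusion in $E\times T^\circ$ over $gS^\circ$. By the choice of $\Gamma$, the set $\Gamma\cap(E\times T^\circ)$ is contained in $W$. Hence the closed subset $\varphi_g^{-1}(W)$ of $gV\times gS$ contains $\Gamma\cap(gV\times gS^\circ)$. The latter set is dense in the irreducible set $\Gamma\cap(gV\times gS)$, because $\Gamma$ dominates $T$. So $\varphi_g^{-1}(W)$ contains $\Gamma\cap(gV\times gS)$, and we conclude by taking the fiber over $gs$.
\end{proof}

\section{Points of maximal level on smooth algebraic spaces}\label{section smooth}

In this section we fix $n\ge3$ and put $m=n-1$. We take
\[
G=\Z/m\Z,\qquad E=(\PP^1)^m.
\]
The coordinates $z_i$ of $E$ are indexed by $i\in\Z/m\Z$, and $G$ acts by $(j\cdot z)_i=z_{i-j}$. Let $T$ be an elliptic curve over $k$, ordinary if $k$ has positive characteristic. Then $T(k)$ has a point of order $m$, and $G$ acts freely on $T$ by the corresponding translations. We let $s$ be the origin of $T$, and write $s_j$ for its translate by $j\in G$. We choose $S$ and $t$ as in \S\ref{section modifications}.

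Let $f\colon\PP^1\to\PP^1$ be the morphism $z\mapsto z^m$. It has degree $m$. For $j\in G$, put
\[
V_j=\{z\in E\mid z_i\ne f(z_j)\text{ for all }i\ne j\},
\]
so that $V_j=j\cdot V_0$.

\subsection{A local modification of $(\PP^1)^m$}

We use an elementary transformation of a $\PP^1$-bundle, in the sense of \cite{Maruyama}.

\begin{lemma}\label{smooth local modification}
There is a local modification $(Y_S,V_0,\varphi)$ of $E$ at $s$ such that:
\begin{enumerate}
\item $Y_S$ is smooth over $S$;
\item the collapsing map is $\kappa(z)=q(z_0)$, where $q$ is a closed immersion of $\PP^1$ into the fiber of $Y_S$ over $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=\PP^1\times S$, with coordinate $z_0$ on the first factor. Let $\Fcal=\Ocal_B^{\oplus2}$ and $P=\PP(\Fcal)=\PP^1\times B$. The equation $z=f(z_0)$ defines a section $D$ of $P\to B$, which corresponds to a line subbundle $\Lcal\subset\Fcal$. Put
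\[
\Fcal'=\Lcal+t\Fcal\subset\Fcal,\qquad P'=\PP(\Fcal').
\]
Locally on $B$, choose a basis $e_1,e_2$ of $\Fcal$ such that $e_1$ generates $\Lcal$. Then $e_1,te_2$ is a basis of $\Fcal'$. Hence $P'$ is a $\PP^1$-bundle over $B$, and it coincides with $P$ over $S^\circ$.

A point of $P\setminus D$ is a line spanned by a vector $ye_1+e_2$. Where $t\ne0$, this line is also spanned by $(ty)e_1+(te_2)$. So the identification of $P$ with $P'$ over $S^\circ$ is given on $P\setminus D$ by $y\mapsto ty$, and it extends to a $B$-morphism
\[
\psi\colon P\setminus D\longrightarrow P'.
\]
Over $s$, the morphism $\psi$ factors through the section of $P'$ over $\PP^1\times\{s\}$ which is defined by the line subbundle $t\Fcal/t\Fcal'\subset\Fcal'/t\Fcal'$.

Let $Y_S$ be the fiber product over $B$ of $m-1$ copies of $P'$, one for each index $i\ne0$. It is smooth and projective over $S$, and its restriction over $S^\circ$ is $E\times S^\circ$. The fiber product over $B$ of $m-1$ copies of $P\setminus D$ is $V_0\times S$. We let $\varphi$ be the product of the maps $\psi$, and $q$ the product of the sections above.
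\end{proof}

Let $Y$ and $\pi\colon Y\to X$ be obtained from this local modification as in \S\ref{subsection gluing}. Then $Y$ is a smooth proper variety of dimension $n$. Since $G$ acts freely on $T$, the morphism $\pi$ is finite \'etale, and $X$ is a smooth proper algebraic space.

For $j\in G$, let $q_j\colon\PP^1\to Y$ be the translate of $q$ by $j$, and let $C_j$ be its image. The collapsing map over $s_j$ is
\begin{equation}\label{smooth collapsing map}
\kappa_j\colon V_j\longrightarrow C_j,\qquad z\longmapsto q_j(z_j).
\end{equation}
The curves $C_j$ map isomorphically onto one curve $C\subset X$, and $\pi^{-1}(C)$ is their disjoint union.

\subsection{Neighborhoods of the curve $C$}

\begin{proposition}\label{no horizontal surfaces}
Let $W\subset Y$ be a closed subset which contains none of the curves $C_j$. Then the fiber $W_u$ is finite for all but finitely many $u\in T(k)$.
\end{proposition}
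\begin{proof}
It is enough to show that the generic fiber of $W\to T$ is finite. Suppose that it is not. Let $\Gamma\subset E\times T$ be the surface given by Lemma \ref{horizontal lemma} for $e=1$.

Let $h_i$ be the pull-back of $\Ocal_{\PP^1}(1)$ under the $i$-th projection of $E$. Since $\Gamma$ is flat and proper over the connected curve $T$, the degrees
\[
d_i:=h_i\cdot[\Gamma_u]
\]
do not depend on $u\in T(k)$, see \cite[\S10.2]{Fulton}. They are non-negative. They are not all zero, because $\sum_ih_i$ is ample.

Fix $j\in G$, and let $R$ be an irreducible component of $\Gamma_{s_j}$. We claim that
\begin{equation}\label{component inequality}
m\,(h_j\cdot R)\le\sum_{i\ne j}h_i\cdot R.
\end{equation}
This is clear if $z_j$ is constant on $R$, so assume that it is not. If $R$ met $V_j$, then $\kappa_j(R\cap V_j)$ would be dense in $C_j$ by \eqref{smooth collapsing map}. Lemma \ref{horizontal lemma} (2) would give $C_j\subset W$, contrary to our assumption. Therefore $R\subset E\setminus V_j$. As $R$ is irreducible, there is an index $i\ne j$ such that $z_i=f(z_j)$ on $R$. Then $h_i\cdot R=m\,(h_j\cdot R)$, which proves \eqref{component inequality}.

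Summing \eqref{component inequality} over the components of $\Gamma_{s_j}$ with their multiplicities, we obtain
\[
m\,d_j\le\sum_{i\ne j}d_i\qquad\text{for every }j\in G.
\]
Choose $j$ such that $d_j$ is maximal. Then $d_j>0$ and $m\,d_j\le(m-1)\,d_j$, which is a contradiction.
\end{proof}

\begin{corollary}\label{neighborhoods upstairs}
Every open subset of $Y$ which meets all the curves $C_j$ contains a closed subvariety isomorphic to $(\PP^1)^{m-1}$, lying in a fiber of $Y\to T$.
\end{corollary}
\begin{proof}
Let $W$ be the complement of the open subset. By Proposition \ref{no horizontal surfaces}, there is $u\in T^\circ(k)$ such that $W_u$ is a finite subset of $Y_u=E$. For all but finitely many $b\in\PP^1(k)$, the subvariety $\{z_0=b\}$ of $E$ is disjoint from $W_u$.
\end{proof}

\begin{theorem}\label{smooth theorem}
Let $X$ and $C$ be as above.
\begin{enumerate}
\item Every open subspace of $X$ which meets $C$ contains a closed subspace isomorphic to $(\PP^1)^{n-2}$.
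\item We have $\lev(X,x)\ge n-1$ for every point $x$ of $C$.
\item Equality holds for the generic point of $C$. If $k=\overline{\F}_p$, it holds for every point of $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $U\subset X$ is open and meets $C$, then $\pi^{-1}(U)$ meets every $C_j$. The assertion follows from Corollary \ref{neighborhoods upstairs}, since $\pi$ is a closed immersion on each closed fiber of $Y\to T$.

(2) This follows from (1) and Corollary \ref{lower bound}.

(3) The generic point of $C$ has codimension $n-1$. So the opposite inequalities are given by Theorem \ref{known bounds}.
\end{proof}

This proves Theorem \ref{main theorem-1}.

\begin{remark}
\begin{enumerate}
\item By Theorem \ref{smooth theorem} (1), every open subspace $U$ meeting $C$ carries a coherent sheaf with non-zero cohomology in degree $n-2$, namely the canonical sheaf of a copy of $(\PP^1)^{n-2}$.
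\item Corollary \ref{neighborhoods upstairs} is a statement about schemes, and as such it is also optimal. Choose a closed point on each $C_j$. Every open neighborhood of these $m$ points contains a projective variety of dimension $m-1$. On the other hand, any $m$ points of a variety lie in a union of $m$ affine opens. By Lemma \ref{projective subvarieties}, such a union contains no projective variety of dimension $m$.
\end{enumerate}
\end{remark}

\section{Closed points of maximal level on normal algebraic spaces}\label{section normal}

In this section we fix $n\ge2$ and put $m=n-1$. Let $A_1,\dots,A_m$ be elliptic curves over $k$. We take
\[
G=\{\pm1\}^m,\qquad E=A_1\times\cdots\times A_m,
\]
where $G$ acts on $E$ factor by factor. We fix a point $a=(a_1,\dots,a_m)\in E(k)$.

We will compare fibers up to rational equivalence, so we have to choose the base curve with some care.

\begin{lemma}\label{base curve}
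There are a smooth projective connected curve $T$ over $k$ with an action of $G$, and a point $s\in T(k)$ with trivial stabilizer, such that $[gs]=[s]$ in $\CH_0(T)_{\Q}$ for all $g\in G$.
\end{lemma}
\begin{proof}
Let $N$ be a product of $m$ distinct primes which are invertible in $k$. Let $T$ be the modular curve $X_0(N)$ over $k$, which is smooth, projective and connected (\cite{DeligneRapoport}). The Atkin--Lehner involutions form a group isomorphic to $G$, and this group permutes the $2^m$ cusps simply transitively (\cite{AtkinLehner}). We take for $s$ any cusp. In characteristic zero, the difference of two cusps is torsion by the theorem of Manin and Drinfeld (\cite{Manin,Drinfeld}). In positive characteristic it is torsion because it is a point of the Jacobian over a finite field.
\end{proof}

We fix such a pair $(T,s)$, and choose $S$ and $t$ as in \S\ref{section modifications}.

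\subsection{A local modification of $A_1\times\cdots\times A_m$}

\begin{lemma}\label{normal local modification}
Let $V=\prod_i(A_i\setminus\{a_i\})$. There is a local modification $(Y_S,V,\varphi)$ of $E$ at $s$ such that:
\begin{enumerate}
\item $Y_S$ is normal;
\item the collapsing map is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$, and write $A_i$ as a Weierstrass cubic whose point at infinity is $a_i$:
\[
w^2+c_1vw+c_3w=v^3+c_2v^2+c_4v+c_6.
\]
Let $\mathcal{A}_i\subset\PP^2\times S$ be the family of plane cubics with affine equation
\[
w^2+tc_1vw+t^3c_3w=v^3+t^2c_2v^2+t^4c_4v+t^6c_6.
\]
Its fiber over $s$ is the cuspidal cubic $w^2=v^3$. The formula $(v,w)\mapsto(t^2v,t^3w)$ identifies $A_i\times S^\circ$ with the restriction of $\mathcal{A}_i$ over $S^\circ$. The same formula defines an $S$-morphism
\[
(A_i\setminus\{a_i\})\times S\longrightarrow\mathcal{A}_i,
\]
which sends the whole fiber over $s$ to the cusp.

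Let $Y_S=\mathcal{A}_1\times_S\cdots\times_S\mathcal{A}_m$, and let $\varphi$ be the product of these morphisms. This is a local modification satisfying (2). The scheme $Y_S$ is flat over the smooth curve $S$, and its fibers are products of plane cubics. Hence it is Cohen--Macaulay. It is smooth outside the singular locus of the fiber over $s$, which has codimension $2$ in $Y_S$. By Serre's criterion, $Y_S$ is normal.
\end{proof}

Let $Y$ and $\pi\colon Y\to X$ be obtained from this local modification as in \S\ref{subsection gluing}. Then $X$ is a normal proper algebraic space of dimension $n$. For $g=(g_1,\dots,g_m)\in G$, the collapsing map $\kappa_g$ sends
\[
gV=\{z\in E\mid z_i\ne g_ia_i\text{ for all }i\}
\]
to a single closed point $y_g\in Y$. The points $y_g$ form a $G$-orbit, and we write $x\in X$ for their common image.

\subsection{Neighborhoods of the point $x$}

The next lemma plays the role that the degree inequalities played in \S\ref{section smooth}.

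\begin{lemma}\label{cycle lemma}
Let $\gamma\in\CH_0(E)_{\Q}$. Suppose that, for every $g\in G$, the class $\gamma$ is represented by a zero-cycle supported on $E\setminus gV$. Then
\[
\deg(\gamma)\cdot\xi(a)=0\quad\text{in }\CH_0(E)_{\Q}.
\]
\end{lemma}
\begin{proof}
For $b\in E(k)$ and $I\subset\{1,\dots,m\}$, let $r_{I,b}\colon E\to E$ be the morphism which replaces $z_i$ by $b_i$ for $i\in I$ and keeps the other coordinates. Consider the endomorphism
\[
\rho_b=\sum_I(-1)^{|I|}(r_{I,b})_*
\]
of $\CH_0(E)_{\Q}$. On the class of a point it is given by
\[
\rho_b([z])=([z_1]-[b_1])\times\cdots\times([z_m]-[b_m]).
\]
This vanishes as soon as $z_i=b_i$ for some $i$. So the hypothesis gives
\begin{equation}\label{vanishing of rho}
\rho_{ga}(\gamma)=0\qquad\text{for all }g\in G.
\end{equation}
On the other hand, in $\CH_0(A_i)$ we have
\[
\sum_{g_i=\pm1}g_i\,([z_i]-[g_ia_i])=[-a_i]-[a_i]=-2\,([a_i]-[0]).
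\]
Taking the exterior product over all $i$, we find that for every $z\in E(k)$
\[
\sum_{g\in G}g_1\cdots g_m\,\rho_{ga}([z])=(-2)^m\,\xi(a).
\]
By linearity, $\sum_gg_1\cdots g_m\,\rho_{ga}(\gamma)=(-2)^m\deg(\gamma)\,\xi(a)$. The left-hand side is zero by \eqref{vanishing of rho}.
\end{proof}

\begin{proposition}\label{no horizontal curves}
Suppose that $\xi(a)$ is not torsion. Let $W\subset Y$ be a closed subset which contains none of the points $y_g$. Then $W$ lies in finitely many closed fibers of $Y\to T$.
\end{proposition}
\begin{proof}
Suppose that it does not. Since $Y\to T$ is proper, $W$ then maps onto $T$. Let $\Gamma\subset E\times T$ be the curve given by Lemma \ref{horizontal lemma} for $e=0$. It is finite and flat over $T$, of some degree $d\ge1$. Flat pull-back to $\Gamma$ followed by push-forward to $E$ is a homomorphism
\[
\CH_0(T)_{\Q}\longrightarrow\CH_0(E)_{\Q},\qquad[u]\longmapsto[\Gamma_u].
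\]
By Lemma \ref{base curve}, the cycles $[\Gamma_{gs}]$ for $g\in G$ all have the same class $\gamma$, of degree $d$.

If $\Gamma_{gs}$ met $gV$, then Lemma \ref{horizontal lemma} (2) would give $y_g\in W$. So $\Gamma_{gs}$ is supported on $E\setminus gV$ for every $g$. Lemma \ref{cycle lemma} now shows that $d\cdot\xi(a)=0$ in $\CH_0(E)_{\Q}$, which is a contradiction.
\end{proof}

\begin{theorem}\label{normal theorem}
Let $X$ and $x$ be as above, and suppose that $\xi(a)$ is not torsion.
\begin{enumerate}
\item Every open neighborhood of $x$ contains a closed subspace isomorphic to $E$.
\item We have $\lev(X,x)=n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $U$ be an open neighborhood of $x$. By Proposition \ref{no horizontal curves} for $W=\pi^{-1}(X\setminus U)$, the open subset $\pi^{-1}(U)$ contains $Y_u$ for all but finitely many $u\in T(k)$. Choose such a point $u$ in $T^\circ$ with trivial stabilizer. Then $\pi$ embeds $Y_u=E$ into $U$.

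(2) Since $\dim E=n-1$, Corollary \ref{lower bound} gives $\lev(X,x)\ge n$. The opposite inequality is Theorem \ref{known bounds} (1).
\end{proof}

Together with Lemma \ref{generic cycle}, this proves Theorem \ref{main theorem-2}.

We finish with threefolds. Beilinson's conjectures predict that the Albanese map is injective on zero-cycles of degree $0$, for every smooth projective variety over $\overline{\Q}$ (\cite{Beilinson}).

\begin{corollary}\label{Beilinson corollary}
Suppose that every closed point of every normal proper algebraic space of dimension $3$ over $\overline{\Q}$ has level at most $2$. Then this prediction holds for every product of two elliptic curves over $\overline{\Q}$.
\end{corollary}
\begin{proof}
Let $E=A_1\times A_2$ be such a product. By Theorem \ref{normal theorem}, the class $\xi(a)$ is torsion for every $a\in E(\overline{\Q})$. By Lemma \ref{Albanese kernel}, the Albanese kernel of $E$ is then a torsion group. It is torsion-free by Roitman's theorem (\cite{Roitman}), so it is zero.
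\end{proof}

\appendix
\section{Some lemmas on zero-cycles}

The first lemma is a form of Bloch's theorem on zero-cycles of abelian varieties (\cite{Bloch}), which extends work of Mumford (\cite{Mumford}). We prove the version that we need by the method of Bloch and Srinivas (\cite{BlochSrinivas}).

\begin{lemma}\label{generic cycle}
Let $m\ge1$, and suppose that $k$ has transcendence degree at least $m$ over its prime field. Then there are an elliptic curve $A$ over $k$ and a point $a\in A^m(k)$ such that $\xi(a)$ is not torsion.
\end{lemma}
\begin{proof}
Let $k_0\subset k$ be the algebraic closure of the prime field. Let $A$ be an elliptic curve over $k_0$, ordinary if the characteristic is positive. Let $B$ and $E$ be two copies of $A^m$, and let $K=k_0(B)$. By assumption there is a $k_0$-embedding $K\subset k$. We let $a\in E(K)\subset E(k)$ be the generic point.

For $I\subset\{1,\dots,m\}$, let $r_I\colon B\to E$ be the morphism which sets the coordinates in $I$ equal to $0$. Then $\xi(a)$ is the restriction to the generic fiber over $B$ of the correspondence
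\[
\Pi=\sum_I(-1)^{|I|}[\text{graph of }r_I]\in\CH^m(B\times E).
\]
Suppose that $\xi(a)$ is torsion over $k$. The map $\CH_0(E_K)_{\Q}\to\CH_0(E_k)_{\Q}$ is injective, by specialization and push-forward along finite extensions. Hence $\Pi$ vanishes in $\CH^m(B'\times E)_{\Q}$ for some dense open $B'\subset B$. We may assume that $B\setminus B'$ is a divisor.

Let $H^*$ denote Betti cohomology with complex coefficients if $k_0=\overline{\Q}\subset\C$, and $\ell$-adic cohomology with $\ell\ne p$ if $k_0=\overline{\F}_p$. The correspondence $\Pi$ induces the map
\[
\Pi^*=\sum_I(-1)^{|I|}r_I^*\colon H^m(E)\longrightarrow H^m(B),
\]
and the composition of $\Pi^*$ with the restriction to $B'$ is zero. For $I\ne\emptyset$, the map $r_I^*$ kills the K\"unneth component $H^1(A)^{\otimes m}$. So $\Pi^*$ is the identity on this component, and we obtain
\begin{equation}\label{coniveau}
H^1(A)^{\otimes m}\subset\ker\bigl(H^m(B)\to H^m(B')\bigr).
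\end{equation}

This kernel is the sum of the images of the Gysin maps $H^{m-2}(\widetilde{D})(-1)\to H^m(B)$, where $\widetilde{D}$ runs over smooth projective alterations of the components of $B\setminus B'$. In characteristic zero this is \cite[Corollaire 8.2.8]{DeligneHodge}. In positive characteristic it follows by the same weight argument from \cite{DeligneWeil} and \cite{deJong}.

In characteristic zero, the Gysin images contain no non-zero class of Hodge type $(m,0)$, whereas $H^1(A)^{\otimes m}$ does. In characteristic $p$, choose a finite field $\F_q$ over which all the data are defined. Every eigenvalue of the geometric Frobenius on the Gysin images is $q$ times an algebraic integer. Since $A$ is ordinary, it has a Frobenius eigenvalue $\alpha$ which is a unit at some place above $p$. The eigenvalue $\alpha^m$ on $H^1(A)^{\otimes m}$ is then not divisible by $q$. In both cases this contradicts \eqref{coniveau}.
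\end{proof}

\begin{lemma}\label{Albanese kernel}
Let $E=A_1\times A_2$ be a product of two elliptic curves over $k$. The kernel of the Albanese map on the degree $0$ part of $\CH_0(E)$ is generated by the classes $\xi(a)$ with $a\in E(k)$.
\end{lemma}
\begin{proof}
Each $\xi(a)$ lies in the kernel. For $z\in E(k)$ we have
\[
[z]-[0]=\xi(z)+([z_1]-[0])\times[0]+[0]\times([z_2]-[0]).
\]
So, modulo the classes $\xi(a)$, every class of degree $0$ has the form $\gamma_1\times[0]+[0]\times\gamma_2$, with $\gamma_i\in\CH_0(A_i)$ of degree $0$. If its image under the Albanese map is zero, then $\gamma_1=0$ and $\gamma_2=0$ by Abel's theorem.
\end{proof}

\end{document}
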